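\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title{Exact local rates for a class of non-linear statistical inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a H\"older function observed in Gaussian white noise through a non-linear link. For every link satisfying a doubling condition, we construct an adaptive estimator whose error at each point is bounded by a local modulus of continuity. No flatness is assumed. For finite links, which include the Poisson and Bernoulli cases, matching lower bounds hold at every function and every point. The logarithmic factor in the rates of Ray and Schmidt-Hieber is shown to be necessary for adaptation, and to disappear at a fixed point if the smoothness is known. For smoothness above two, the optimal rate in terms of the function value has three regimes.
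\end{abstract}

\section{Introduction}

Suppose that we observe
\begin{align}
dY_t=(h\circ Kf)(t)\,dt+n^{-1/2}dW_t,\quad t\in[0,1],\label{eq.model}
\end{align}
where $h$ is a known increasing link, $K$ a known linear operator and $W$ a Brownian motion. The links $2\sqrt y$, $2\arcsin\sqrt y$ and $2^{-1/2}\log y$ come from Gaussian approximations to density or Poisson intensity estimation, binary regression and variance estimation \cite{nussbaum,grama}. Their derivatives blow up at the ends of their domains, so the accuracy with which $g=Kf$ can be recovered varies strongly with $g$ and with the location.

For densities of H\"older smoothness $\beta\le2$, Patschkowski and Rohde \cite{PR} obtained the adaptive pointwise rate $n^{-\beta/(\beta+1)}\vee(g(x)/n)^{\beta/(2\beta+1)}$, up to a factor $(\log n)^{3/2}$. For $\beta>2$ they treated points near the support boundary, and observed that a general rate should involve the derivatives of the density. Ray and Schmidt-Hieber \cite{RSH} studied \eqref{eq.model} for all $\beta$ under a flatness condition, which forces the derivatives of $g$ to be small wherever $g$ is small \cite{RSHroots}. For the Poisson link, their main theorem gives the adaptive rate
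\begin{align}
\Big(\frac{\log n}n\Big)^{\frac\beta{\beta+1}}\vee\Big(g(x)\frac{\log n}n\Big)^{\frac\beta{2\beta+1}},\label{eq.old}
\end{align}
uniformly in $x$. Their lower bound lacks the logarithms, and they conjectured that \eqref{eq.old} is sharp. The other two links required separate arguments. For the logarithmic link, their estimator is not adaptive and the bounds differ by a subpolynomial factor. To our knowledge these are still the best results available; see also the account in \cite{RSHnon}.

We remove the flatness condition and treat all doubling links by one argument. The rate is a local modulus of continuity $\omega(g,x;\eps)$. A single adaptive estimator attains it with $\eps\asymp\sqrt{\log n/n}$, simultaneously for all points and all derivatives (Theorem \ref{thm.adapt}). At a fixed point and for known smoothness, it is attained with $\eps\asymp n^{-1/2}$ (Theorem \ref{thm.point}). For finite links, both results are optimal up to constants at every function (Theorem \ref{thm.lower}).

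Evaluating the modulus recovers \eqref{eq.old} for flat functions, and we prove that this rate is sharp (Theorem \ref{thm.explicit}). On the full ball of non-negative $\beta$-H\"older functions with $\beta>2$, the optimal rate at an interior point, as a function of $g(x)$, turns out to be
\begin{align}
n^{-2/3}\ \vee\ g(x)^{1/4}n^{-1/2}\ \vee\ (g(x)/n)^{\frac\beta{2\beta+1}}.\label{eq.three}
\end{align}
For the logarithmic link we find the adaptive rate, and show that the rate of \cite{RSH} cannot be attained adaptively (Theorem \ref{thm.log}).

Moduli of continuity as benchmarks go back to Donoho and Liu \cite{DL}, and their function-by-function version to Cai and Low \cite{CL}. Their attainability in location models is studied in \cite{CV,WG}. Our adaptive estimator selects a smooth function that passes a family of local tests, following Nemirovski \cite{nem} and Grasmair, Li and Munk \cite{GLM}. The fixed-point estimator uses pairwise tests in the manner of Birg\'e \cite{birge}, and the lower bounds follow Lepski \cite{lepski} and Brown and Low \cite{BL}. The main tool is a \emph{relative} polynomial approximation (Lemma \ref{lem.rel}), which replaces all smoothness estimates for $h\circ g$. Its proof is a weighted form of the interpolation argument for sublevel sets in \cite{CCW}.

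Section \ref{sec.spaces} introduces the links and the modulus. Section \ref{sec.main} contains the results on $g$, and Section \ref{sec.inverse} those on $f$. Proofs and technical lemmas are in the appendix.

{\it Notation:} We write $\eps_n=\sqrt{\log n/n}$, and $k=\lfloor\beta\rfloor$ for the largest integer strictly below $\beta$. The supremum norm on $I$ is $\|\cdot\|_I$. Given $x$, let $I_r=[x-r,x+r]\cap[0,1]$ and $\chi_r(t)=\chi((t-x)/r)$, where $\chi:\R\to[0,1]$ is smooth, supported in $[-1,1]$ and equal to one on $[-\frac12,\frac12]$. Throughout, $S\ge\beta$ is a fixed integer. Constants in $\lesssim$ and $\asymp$ may depend on $h$ and the fixed parameters of a statement, but not on $n$, $\eps$, $g$ or $x$.

\section{Links, H\"older balls and the local modulus}\label{sec.spaces}

Let $D$ be a closed interval with non-empty interior, and let $h:D\to[-\infty,\infty]$ be continuous and strictly increasing. We call $h$ \emph{finite} if it is real-valued on all of $D$. Extend $h$ by constants outside $D$, and put $\rho(y,y')=1\wedge|h(y)-h(y')|$, with $\infty-\infty=0$. Our standing assumption is that, for some $A=2^a\ge2$,
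\begin{align}
\rho(y,y')\le A\rho(z,z')\quad\text{if }[z,z']\subset[y,y']\subset D\text{ and }z'-z\ge\tfrac12(y'-y).\tag{D}\label{D}
\end{align}
The main examples satisfy, with $\bar y=\dist(y,\partial D)$,
\begin{align}
D=[0,\infty)\text{ or }[0,1],\qquad h'(y)\asymp\bar y^{-\gamma},\qquad\tfrac14<\gamma\le1.\tag{P}\label{P}
\end{align}
Then $\rho(y,y+\delta)\asymp1\wedge\big(|\delta|/(\bar y+|\delta|)^\gamma\big)$, and \eqref{D} follows. The Poisson and Bernoulli links have $\gamma=1/2$, and the logarithm has $\gamma=1$.

Let $|g|_\beta$ be the $(\beta-k)$-H\"older seminorm of $g^{(k)}$. The norm $\|g\|_\beta=|g|_\beta\vee\max_{j\le k}\|g^{(j)}\|_\infty$ is non-decreasing in $\beta$. Define
\begin{align*}
\Sigma(\beta,R)&=\{g:[0,1]\to D\ :\ \|g\|_\beta\le R\},\\
\mG(\beta,R)&=\{g\in\Sigma(\beta,R):h\circ g\in L^2\}.
\end{align*}
The second set is the parameter space; it equals the first if $h$ is finite. Under \eqref{P}, let $\mH(\beta,R)$ consist of those $g\in\mG(\beta,R)$ with $|g^{(j)}|\le R^{j/\beta}\bar g^{1-j/\beta}$ for $1\le j<\beta$. Up to a change of radius, these are the flat balls of \cite{RSH}.

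With the metric $d(g,g')=(\int_0^1\rho(g,g')^2)^{1/2}$, define for integers $0\le s<\beta$
\begin{align*}
V(g,\eps)&=\{v:\ \|v\|_\beta\le1,\ g+v\text{ is }D\text{-valued},\ d(g,g+v)\le\eps\},\\
\omega_s(g,x;\eps)&=\sup\{|v^{(s)}(x)|:v\in V(g,\eps)\}.
\end{align*}
Thus $\omega_s$ measures how far $g^{(s)}(x)$ can be moved by a smooth perturbation that is invisible at noise level $\eps$. Multiplying $v$ by a function with values in $[0,1]$ keeps $g+v$ in $D$ and does not increase $|h(g+v)-h(g)|$. We use this fact without further mention.

\section{Main results for the direct case}\label{sec.main}

Here we observe $dY_t=h(g(t))dt+n^{-1/2}dW_t$ and estimate $g$. Fix $\kappa>0$ and set
\[
\theta=\frac1{2aS+2},\qquad r_0=n^{-\theta},\qquad\tau_0=n^{-2S},\qquad\sigma=n^{-4S}.
\]
Let $\mathcal P$ be the set of polynomials of degree less than $S$ with coefficients in $(\tau_0/S)\mathbb Z\cap[-n^S,n^S]$. Let $\Phi$ consist of the functions
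\[
\one_I\qquad\text{and}\qquad\one_I\one_{\{p<q\}}\,\rho(p,q),
\]
where $p,q\in\mathcal P$ and $I\subset[0,1]$ is an interval with endpoints in $\mathbb Z/n$. Then $z_n=(2\log(|\Phi|n^\kappa)/n)^{1/2}\lesssim\eps_n$. The estimator is built in three steps.
\begin{enumerate}
\item Say that $g'$ is \emph{accepted} if, for all $\varphi\in\Phi$,
\[
\int\varphi\,h(g'-\tau_0)-z_n\|\varphi\|_2\le\int\varphi\,dY\le\int\varphi\,h(g'+\tau_0)+z_n\|\varphi\|_2.
\]
\item For $b\in\{S/n,2S/n,\dots,S\}$ and $L\in\{1,\dots,n\}$, fix a finite $\tau_0$-net of $\Sigma(b,L)$ in the supremum norm. Let $(\hat b,\hat L)$ minimize $Lr_0^b$ among the pairs whose net has an accepted element, and let $\tilde g$ be such an element. If there is none, let $\tilde g$ be a constant in $D$.
\item Put $\hat g=T_\sigma\tilde g$, where $T_\sigma w(t)=\int w((1-\sigma)t+\sigma z)\,\zeta(z)dz$ and $\zeta$ is a smooth probability density with compact support in $(0,1)$.
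\end{enumerate}
The estimator uses neither $\beta$ nor $R$. It involves an exhaustive search and is not meant as a practical algorithm.

\subsection{General links}

\begin{thm}\label{thm.adapt}
For any $\beta_1>0$ and $R\ge1$ there exist $C$ and $n_0$ such that the following holds for all $n\ge n_0$, $\beta\in[\beta_1,S]$ and $g\in\mG(\beta,R)$. With $\P_g$-probability at least $1-n^{-\kappa}$, we have $\|\hat g\|_\beta\le C$, and every $x\in[0,1]$ has a neighbourhood on which $\hat g-g=Cv$ for some $v\in V(g,C\eps_n)$. In particular,
\[
|\hat g^{(s)}(x)-g^{(s)}(x)|\le C\,\omega_s(g,x;C\eps_n)\qquad\text{for all }x\in[0,1],\ 0\le s<\beta.
\]
\end{thm}

If the point and the class are given, no logarithm is needed.

\begin{thm}\label{thm.point}
For any $\beta>s$, $R\ge1$ and $x\in[0,1]$ there is an estimator $T$ such that, for all $n$, $\lambda\ge1$ and $g\in\mG(\beta,R)$,
\[
\P_g\big(|T-g^{(s)}(x)|>C\,\omega_s(g,x;C\lambda/\sqrt n)\big)\le e^{-\lambda^2}.
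\]
The constant $C$ depends only on $h$, $\beta$ and $R$.
\end{thm}

The lower bounds hold around every function in the interior of the ball.

\begin{thm}\label{thm.lower}
Let $s<\beta$, $R'<R$ and $Q\ge1$. There are $c,C_*>0$ with the following property. Let $g_0\in\mG(\beta,R')$ and $\eps\in(0,1]$, and write $\omega(g,x)=\omega_s(g,x;Q\eps)$. Suppose that $h$ is finite, or that $h$ is a multiple of $\log$ and $\omega(g_0,x)\ge C_*\eps^{2(\beta-s)}$ at the points $x$ considered. Let $U=\{g\in\mG(\beta,R):\|h\circ g-h\circ g_0\|_2\le\eps\}$.

(i) For each $x$ there is $g_1\in U$ such that, for any estimator $T$, the probabilities $\alpha_i=\P_{g_i}(|T-g_i^{(s)}(x)|\ge c\,\omega(g_i,x))$ satisfy
\[
(1-\alpha_1)^2\le\alpha_0\,e^{n\eps^2}.
\]

(ii) If $\eps=\eps_n$ and $J\subset[0,1]$ is a fixed interval of positive length, then, uniformly in $g_0$,
\[
\inf_{T(\cdot)}\sup_{g\in U}\P_g\big(|T(x)-g^{(s)}(x)|\ge c\,\omega(g,x)\text{ for some }x\in J\big)\to1.
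\]
\end{thm}

With $\eps=\lambda/\sqrt n$, part (i) gives $\alpha_0\vee\alpha_1\ge e^{-\lambda^2}/4$, so Theorem \ref{thm.point} is optimal at each confidence level. With $\eps^2=\kappa\eps_n^2/2$, it shows that Theorem \ref{thm.adapt} is optimal at each function and each point for the confidence level $1-n^{-\kappa}$. By part (ii), the uniform bound cannot be improved on any interval even at a fixed confidence level. For infinite links other than the logarithm, we do not claim that the modulus is a lower bound.

We next evaluate the modulus under \eqref{P}. For $0<\nu\le\beta$ and $y\ge0$, define $y_\nu$ by $y_\nu^{2-2\gamma+1/\nu}=\eps^2$, and put
\[
m=y\vee y_\nu,\qquad\ell=m^{1/\nu}\wedge(\eps m^\gamma)^{\frac2{2\beta+1}},\qquad\psi_{s,\nu}(y;\eps)=\eps\,m^\gamma\ell^{-s-1/2}.
\]
In particular, $\psi_{s,\beta}(y;\eps)=\ell^{\beta-s}=(\eps(y\vee y_\beta)^\gamma)^{2(\beta-s)/(2\beta+1)}$.

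\begin{thm}\label{thm.explicit}
Assume \eqref{P} and let $\eps$ be sufficiently small.

(i) If $g\in\Sigma(\beta,R)$ and $\bar g(t)\le C_0(\bar g(x)+|t-x|^\nu)$ for all $t$, then
\[
\omega_s(g,x;\eps)\lesssim\psi_{s,\nu}(\bar g(x);\eps).
\]
The hypothesis holds with $\nu=\beta$ for all $g\in\mH(\beta,R)$ and all $x$. It holds with $\nu=\beta\wedge2$ for all $g\in\Sigma(\beta,R)$ and $x\in[x_0,1-x_0]$, where $x_0>0$ is fixed.

(ii) Let $\nu=\beta$, or let $\nu=2<\beta$ and $s=0$. Let $0\le y\le(1\wedge R)/4$. For a small constant $c_1>0$, the conclusion of Theorem \ref{thm.lower}(i) holds at $g_0(t)=y+c_1|t-x|^\nu$ with $\psi_{s,\nu}(\bar g(x);\eps)$ in place of $\omega(g,x)$. If $\nu=\beta$, both conclusions of Theorem \ref{thm.lower} hold in this form at $g_0\equiv y$, provided that $y\ge y_\beta$ when $\gamma=1$. Whenever $\nu=\beta$, the function $g_0$ and all alternatives can be taken in $\mH(\beta,R)$.
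\end{thm}

\subsection{The Poisson and Bernoulli cases}

For $\gamma=1/2$ we have $\psi_{0,\beta}(y;\eps)=\eps^{2\beta/(\beta+1)}\vee(y\eps^2)^{\beta/(2\beta+1)}$. On flat functions, Theorem \ref{thm.adapt} therefore gives the rates of Theorems 1 and 4 in \cite{RSH}. Theorem \ref{thm.point} attains the lower bounds of Theorems 2 and 5 there, with no logarithmic loss.

Theorem \ref{thm.explicit}(ii) shows that \eqref{eq.old} is sharp in both regimes as a uniform bound. It also identifies the logarithm as the price of adaptation at a single point, as conjectured in \cite{RSH}. Indeed, suppose that the expected error of $T$ at $g_0\equiv y$ is of the order of the rate for some smoothness $\beta'>\beta$. This is smaller than the rate for $\beta$ by a power of $n$, so $\alpha_0\le n^{-2\eta}$ for some $\eta>0$ by Markov's inequality. Taking $\eps^2=\eta\eps_n^2$ gives $\alpha_1\to1$. Hence $T$ makes an error of order \eqref{eq.old} at some function in $\mH(\beta,R)$.

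Without flatness and for $\beta>2$, the rate at interior points is
\[
\psi_{0,2}(y;\eps)=\eps^{4/3}\vee\eps y^{1/4}\vee(y\eps^2)^{\frac\beta{2\beta+1}},
\]
which is \eqref{eq.three} for $\eps=n^{-1/2}$. The transitions occur at $y\asymp n^{-2/3}$ and $y\asymp n^{-2/(2\beta-1)}$. The first two regimes arise near quadratic minima and do not improve with $\beta$.

The modulus also covers boundary points. Take the Poisson link, $\beta>1$, $g(t)=t$ and $x=0$. If $v\in V(g,\eps)$ with $\eps\lesssim\eps_n$, then $\|v'\|_\infty\lesssim r_0^{\beta-1}$ by \eqref{eq.small} and Lemma \ref{lem.std}(a). With $\delta=|v(0)|\lesssim r_0^\beta$, we thus have $|v|\ge\delta/2$ on $[0,1\wedge c\delta r_0^{1-\beta}]$, whence $\eps^2\gtrsim\delta^2\log n$. So Theorem \ref{thm.point} gives the error $(n\log n)^{-1/2}$ at this function, the order of the lower bound in Theorem 3 of \cite{RSH}.

\subsection{The Gaussian variance case}

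For $h=2^{-1/2}\log$ and flat $g$, Theorems \ref{thm.adapt} and \ref{thm.explicit} give the adaptive rate
\[
\Big(\frac{\log n}n\Big)^\beta\vee\Big(g(x)^2\frac{\log n}n\Big)^{\frac\beta{2\beta+1}}.
\]
Theorem 6 of \cite{RSH} gives the error $g(x)$ in the first regime, for known $\beta$. The next result removes the subpolynomial factor from that theorem, and shows that knowledge of $\beta$ is indispensable for it. An analogous obstruction for densities was found in \cite{PR}.

\begin{thm}\label{thm.log}
Let $h=2^{-1/2}\log$ and $e_\beta(y)=y\wedge(y\eps_n)^{2\beta/(2\beta+1)}$.

(i) For a suitable $C'=C'(\beta,R,S,\kappa)$ and $g\in\mH(\beta,R)$, the estimator $\hat g\one\{\hat g\ge C'\eps_n^{2\beta}\}$ has error $\lesssim e_\beta(g(x))$ for all $x$ on the event of Theorem \ref{thm.adapt}.

(ii) Fix $x$, $C$ and $\beta_1<\beta_2$. For large $n$, no estimator satisfies
\[
\P_g\big(|T-g(x)|\le Ce_\beta(g(x))\big)\ge2/3
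\]
for both $\beta\in\{\beta_1,\beta_2\}$ and all $g\in\mH(\beta,R)$. The same is true for the rate in Theorem 6 of \cite{RSH}.
\end{thm}

\section{Extension to inverse problems}\label{sec.inverse}

In \cite{RSH}, the estimate of $g=Kf$ is passed to a regularization method, whose tuning requires the unknown $\beta$. Since $\|\hat g\|_\beta\le C$, our estimator can be inverted directly.

Suppose that $K$ has a left inverse $\Lambda$ which is a differential operator of order $s<\beta$. By Theorem \ref{thm.adapt}, $\hat f=\Lambda\hat g$ satisfies
\[
|\hat f(x)-f(x)|\le C\sup\{|\Lambda v(x)|:v\in V(Kf,C\eps_n)\}\qquad\text{for all }x.
\]
If $K$ is $s$-fold integration, the supremum is $\omega_s$. For $\eps\le\eps_n$ the perturbations in our lower bounds are supported in $I_{r_0}$, so for $x>r_0$ they lie in the range of $K$. Theorem \ref{thm.lower} then applies to the inverse problem, provided no sign constraint is placed on $f$ itself. For instance, with the Poisson link, $f$ of smoothness $\alpha=\beta-s$ and $Kf$ flat, the adaptive rate is
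\[
\Big(\frac{\log n}n\Big)^{\frac\alpha{\alpha+s+1}}\vee\Big(Kf(x)\frac{\log n}n\Big)^{\frac\alpha{2\alpha+2s+1}}.
\]

If $\Lambda$ is non-local but satisfies $\|\Lambda u\|_\infty\lesssim\|u\|_\infty^{1-s/\beta}\|u\|_\beta^{s/\beta}$, we still obtain the adaptive bound $\|\hat f-f\|_\infty\lesssim\sup_x\omega_0(Kf,x;C\eps_n)^{1-s/\beta}$. The exact pointwise rates for such operators are not determined here.

\appendix
\section*{Appendix}

Section \ref{sec.proofs} proves the theorems, using the lemmas of Section \ref{sec.tech}.

\section{Proofs}\label{sec.proofs}

\begin{proof}[Proof of Theorem \ref{thm.adapt}]
By a union bound, with probability at least $1-n^{-\kappa}$ we have $n^{-1/2}|\int\varphi\,dW|\le z_n\|\varphi\|_2$ for all $\varphi\in\Phi$. We work on this event and take $n$ large.

Every $g'$ with $\|g'-g\|_\infty\le\tau_0$ is accepted. Comparing with $L=\lceil R\rceil$ and the largest grid point $b\le\beta$ gives
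\begin{align}
\hat Lr_0^{\hat b}\le4Rr_0^\beta.\label{eq.select}
\end{align}
Since $\tilde g$ is accepted, for all $\varphi\in\Phi$,
\begin{align}
\int\varphi\,\big(h(\tilde g-\tau_0)-h(g)\big)\lesssim\eps_n\|\varphi\|_2,\qquad\int\varphi\,\big(h(g)-h(\tilde g+\tau_0)\big)\lesssim\eps_n\|\varphi\|_2.\label{eq.tests}
\end{align}

{\it Step 1: $\|\tilde g-g\|_\infty\lesssim r_0^\beta$.} On an interval $I$ of length $r_0$, Taylor's theorem and \eqref{eq.select} place $\tilde g-g$ within $5Rr_0^\beta$ of a polynomial of degree less than $S$. Suppose that $\|\tilde g-g\|_I$ exceeds a large multiple of $r_0^\beta$. By Lemma \ref{lem.std}(c), $\pm(\tilde g-g)\ge r_0^\beta+\tau_0$ on an interval $J$ with endpoints in $\mathbb Z/n$ and $|J|\gtrsim r_0$. Now \eqref{eq.tests} with $\varphi=\one_J$ and Lemma \ref{lem.std}(e) yield $r_0^{aS+1/2}\lesssim\eps_n$. This contradicts the choice of $r_0$.

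{\it Step 2: $\|\hat g\|_\beta\lesssim1$ and $\|\hat g-\tilde g\|_\infty\lesssim n^{-2\beta}$.} Suppose first that $\hat b\ge\beta$. On an interval $I$ of length $r_0$, let $p$ be a Taylor polynomial of $g$ of degree $k$. Then $\|\tilde g-p\|_I\lesssim r_0^\beta$ and $|\tilde g-p|_{\hat b}\le\hat L$. Lemma \ref{lem.std}(a) and \eqref{eq.select} give $|\tilde g|_{\beta,I}\lesssim1$ and $\|(\tilde g-g)^{(j)}\|_I\lesssim r_0^{\beta-j}$ for $j\le k$. The first bound controls the increments of $\tilde g^{(k)}$ over distances at most $r_0$. The second controls the longer increments and the supremum norms. Hence $\|\tilde g\|_\beta\lesssim1$, and Lemma \ref{lem.std}(d) with $b=\beta$ gives both claims.

If $\hat b<\beta$, then \eqref{eq.select} gives $\hat L\le4R$ and $r_0^{\hat b-\beta}\le4R$. Thus $\hat b\ge\beta/2$ and $\sigma^{\hat b-\beta}\le(4R)^{4S/\theta}$. Lemma \ref{lem.std}(d) with $b=\hat b$ gives both claims, since $\sigma^{(\beta/2)\wedge1}\le n^{-2\beta}$.

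Put $u=\hat g-g$ and $\tau=\tau_0+\|\hat g-\tilde g\|_\infty\lesssim n^{-2\beta}$. By monotonicity of $h$, \eqref{eq.tests} holds with $(\hat g,\tau)$ in place of $(\tilde g,\tau_0)$.

{\it Step 3: localization.} Fix $x$ and a large constant $M$. Let $r$ be the smallest number in $[1/n,1]$ with $\|u\|_{I_r}\le Mr^\beta$. By Lemma \ref{lem.std}(b), $\|\chi_ru\|_\beta\lesssim1$. Since $\chi_ru=u$ near $x$, the theorem follows with $v=\chi_ru/C$ once we show that
\begin{align}
\int_{I_r}\rho(g,\hat g)^2\lesssim\eps_n^2.\label{eq.goal}
\end{align}
This is trivial if $r=1/n$. Otherwise $\|u\|_{I_r}=Mr^\beta$ by continuity.

{\it Step 4: proof of \eqref{eq.goal}.} If $M$ is large enough, Lemma \ref{lem.rel}(b) gives polynomials of degree at most $k$ within $|u|/12$ of $g+u/3$ and of $g+2u/3$, pointwise on $I_r$. They are bounded on $I_r$, so their coefficients are $\lesssim r^{-k}\le n^{S-1}$. Shifting and rounding, we obtain $p,q\in\mathcal P$ with
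\[
|p-(g+\tfrac13u+2\tau)|\le\tfrac1{12}|u|+\tau,\qquad|q-(g+\tfrac23u-2\tau)|\le\tfrac1{12}|u|+\tau\qquad\text{on }I_r.
\]
Let $I$ be the largest subinterval of $I_r$ with endpoints in $\mathbb Z/n$, and let $\varphi=\one_I\one_{\{p<q\}}\rho(p,q)$.

Where $p<q$ we have $u/3+|u|/6>2\tau$. Hence $u>0$ and $g\le p<q\le\hat g-\tau$ there. It follows that $\varphi^2\le\varphi\,(h(\hat g-\tau)-h(g))$, and \eqref{eq.tests} gives $\|\varphi\|_2\lesssim\eps_n$. Where $u\ge144\tau$ we have $q-p\ge u/6-6\tau\ge u/8$, so $\rho(g,\hat g)\le A^3\varphi$ on $I$ by \eqref{D}. The set $I\cap\{u\ge144\tau\}$ therefore contributes $\lesssim\eps_n^2$ to \eqref{eq.goal}. The set $I\cap\{u\le-144\tau\}$ is treated symmetrically, with the second inequality in \eqref{eq.tests}.

Finally, $\|u\|_{I_r}\ge n^{-\beta}$. By Lemma \ref{lem.rel}(a), a point of $I_r$ with $|u(t)|<144\tau$ satisfies $\prod_{i=1}^k|t-t_i|\lesssim n^{-\beta}$. There is no such point if $k=0$. If $k\ge1$, these points form a set of measure $\lesssim n^{-\beta/k}\le1/n$. Since also $|I_r\setminus I|\le2/n$ and $\rho\le1$, this proves \eqref{eq.goal}.
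\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.point}]
Let $\mC$ be a countable subset of $\mG(\beta,R)$ that is dense for the distance $\|h\circ g-h\circ g'\|_2$. Write $[z]_c$ for $z$ clipped to $[-c,c]$, and let $M>2R$ be a large constant.

{\it The estimator.} Consider a pair $g',g''\in\mC$, in a fixed order, such that $u=g''-g'$ has $u^{(s)}(x)\ne0$. Let $r=r(u)$ be the largest number in $\{1,\frac12,\frac14,\dots\}$ with $\|u\|_{I_r}\ge Mr^\beta$. It exists because $s<\beta$. We have $r\le1/2$, and by maximality
\begin{align}
|u(t)|\lesssim(r\vee|t-x|)^\beta\qquad\text{for all }t.\label{eq.growth}
\end{align}
Lemma \ref{lem.rel}(b) gives polynomials $p',p''$ within $|u|/12$ of $g'+u/3$ and $g''-u/3$ on $I_r$. At each point of $I_r$ the sequence $g',p',p'',g''$ is monotone, and $|p''-p'|\ge|u|/6$. Put
\[
\varphi_u=[h(p'')-h(p')]_{A^{-3}}\one_{I_r},\qquad\Delta(u)^2=\int_{I_r}\rho(g',g'')^2.
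\]
By \eqref{D}, $\Delta(u)\lesssim\|\varphi_u\|_2\le\Delta(u)$. Say that $g''$ \emph{beats} $g'$ if
\[
\int\varphi_u\,dY\ge\int\varphi_u\big(h(p')+\varphi_u/2\big),
\]
and that $g'$ beats $g''$ otherwise. If the true function is one of the pair, monotonicity shows that it can be beaten only if
\begin{align}
\Big|\int\varphi_u\,dW\Big|\ge\tfrac12\sqrt n\,\|\varphi_u\|_2^2.\label{eq.beaten}
\end{align}
Let $\rad(g')$ be the supremum of $|(g''-g')^{(s)}(x)|$ over all $g''$ that beat $g'$, with $\sup\emptyset=0$. Define
\[
T=\inf_{g'\in\mC}\big(g'^{(s)}(x)+\rad(g')\big).
\]
For any two elements of $\mC$, $|(g''-g')^{(s)}(x)|\le\rad(g')\vee\rad(g'')$. Therefore $|T-g^{(s)}(x)|\le\rad(g)$ for every $g\in\mC$.

{\it The noise.} Suppose that the true $g$ lies in $\mC$. Reversing a pair changes only the sign of $\varphi_u$, so we may write $g'=g$. Let $\mU_\delta$ be the set of those $u=g''-g$ with $\Delta(u)\le\delta$. Put
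\[
H'=[h(p')-h(g)]_2\one_{I_r},\qquad H''=[h(p'')-h(g)]_2\one_{I_r}.
\]
Where $|H''|>1$, \eqref{D} gives $|h(p'')-h(p')|\ge A^{-3}$. Distinguishing the cases $|H''|\le1$, $1<|H''|<2$ and $|H''|=2$, we find
\[
\varphi_u=\big[2H''-H'-[H'']_1\big]_{A^{-3}},
\]
a Lipschitz function of $(H',H'')$.

The functions $[h(p)-h(g)]_2\one_I$, with $p$ of degree at most $k$ and $I$ an interval, form a VC-subgraph class whose index is bounded in terms of $k$. This follows from the permanence properties in \cite[Lemmas 2.6.15--2.6.18]{vdVW}, because $h$ is monotone. For $u\in\mU_\delta$, the functions $H'$ and $H''$ have the envelope
\[
F=2\sup_{u\in\mU_\delta}\rho(g,g+u)\one_{I_{r(u)}}.
\]
Lemmas \ref{lem.env} and \ref{lem.std}(e) give $\|F\|_2\lesssim\delta$. A VC-subgraph class with envelope $F$ can be covered by $(C/\eta)^C$ balls of $L^2$-radius $\eta\|F\|_2$ for $0<\eta<1$, with $C$ depending only on the index \cite[Theorem 2.6.7]{vdVW}. So $\{\varphi_u:u\in\mU_\delta\}$ satisfies a bound of the same form at radius $\eta\delta$. Dudley's entropy bound and Gaussian concentration now give
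\[
\P\Big(\sup_{u\in\mU_\delta}\Big|\int\varphi_u\,dW\Big|>(C+z)\delta\Big)\le e^{-z^2/2},\qquad z>0.
\]

{\it Conclusion.} Take $\delta=2^jC_1\lambda/\sqrt n$ and $z=2^j\lambda$ for $j\ge1$. If $C_1$ is large, \eqref{eq.beaten} holds for some $u$ with $\delta/2<\Delta(u)\le\delta$ with probability at most $e^{-4^j\lambda^2/2}$. These probabilities sum to at most $e^{-\lambda^2}$. Outside this event, every $g+u$ that beats $g$ has $\Delta(u)\le C_1\lambda/\sqrt n$. By \eqref{eq.growth} and Lemma \ref{lem.std}(b), $\chi_ru/C\in V(g,\Delta(u))$. Hence $\rad(g)\lesssim\omega_s(g,x;C_1\lambda/\sqrt n)$.

For general $g$, choose $g^\circ\in\mC$ with $\|h\circ g^\circ-h\circ g\|_2\to0$. Then $\P_{g^\circ}\to\P_g$ in total variation, and Lemma \ref{lem.pert}(a) transfers the bound from $g^\circ$ to $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.lower}]
By the Cauchy--Schwarz inequality, any event $B$ satisfies
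\begin{align}
\P_g(B)^2\le\P_{g_0}(B)\exp\big(n\|h\circ g-h\circ g_0\|_2^2\big).\label{eq.CS}
\end{align}

(i) Write $\omega^*(x)=\omega_s(g_0,x;2Q\eps)$. Lemma \ref{lem.pert}(b) provides $g_1=g_0+v\in U$ with $\|v\|_\beta\le1$ and $|v^{(s)}(x)|\ge c_0\omega^*(x)$. By Lemma \ref{lem.pert}(a), $\omega(g_i,\cdot)\le4\omega^*$ for $i=0,1$. With $c=c_0/8$, the events $B_i=\{|T-g_i^{(s)}(x)|<c\,\omega(g_i,x)\}$ are disjoint. Thus $\P_{g_0}(B_1)\le\alpha_0$, and \eqref{eq.CS} applied to $B_1$ gives the claim.

(ii) Choose $N\gtrsim n^\theta$ points $x_j\in J$ that are more than $2r_0$ apart. Apply Lemma \ref{lem.pert}(b) at level $(\theta/2)^{1/2}\eps_n$, with $Q$ enlarged accordingly. This gives $g_j=g_0+v_j\in U$, with $v_j$ supported within $r_0$ of $x_j$, such that
\[
|v_j^{(s)}(x_j)|\ge c_0\omega^*(x_j),\qquad n\|h\circ g_j-h\circ g_0\|_2^2\le\tfrac\theta2\log n.
\]
As in (i), the events $B_j=\{|T(x_i)-g_j^{(s)}(x_i)|<c\,\omega(g_j,x_i)\text{ for all }i\}$ are disjoint. One of them has $\P_{g_0}(B_j)\le1/N$, and then $\P_{g_j}(B_j)\lesssim n^{-\theta/4}$ by \eqref{eq.CS}.
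\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.explicit}]
(i) Let $y=\bar g(x)$. In the definition of $\ell$, replace $m$ by $C_1(y\vee y_\nu)$ for a large constant $C_1$. This changes $\psi_{s,\nu}$ only by a bounded factor. On $I_\ell$ we have $\bar g\le2C_0m$. Let $v\in V(g,\eps)$ and $N=\|v\|_{I_\ell}$. By Lemma \ref{lem.std}(c), either $N\lesssim\ell^\beta$, or
\[
\ell N^2(m+N)^{-2\gamma}\lesssim\eps^2
\]
with a constant independent of $C_1$.

In the second case, $N\ge m$ would imply $\ell m^{2-2\gamma}\lesssim\eps^2$. But $\ell m^{2-2\gamma}/\eps^2$ is the minimum of a positive power of $m/y_\nu$ and a positive power of $m/y_\beta$. Since $y_\beta\le y_\nu$, this is impossible for large $C_1$. Hence $N\lesssim\eps m^\gamma\ell^{-1/2}$. As $\ell^\beta\le\eps m^\gamma\ell^{-1/2}$, the same bound holds in the first case. Lemma \ref{lem.std}(a) now gives $|v^{(s)}(x)|\lesssim\eps m^\gamma\ell^{-s-1/2}$.

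For flat $g$, Taylor's theorem and Young's inequality give $|g(t)-g(x)|\lesssim y+|t-x|^\beta$. For general $g$ and $\nu=\beta\wedge2$, the hypothesis is immediate if $\nu\le1$ or $|t-x|>x_0$. Otherwise assume by symmetry that $y=g(x)$. From $g(2x-t)\ge0$ we get $g'(x)(t-x)\le y+R|t-x|^\nu$, and hence $g(t)\le2y+2R|t-x|^\nu$.

(ii) Let $\xi\ge0$ be smooth, supported in $[-1,1]$ and equal to $e^t$ near zero. Put $\psi=\psi_{0,\nu}(y;\eps)$, $w=\psi^{1/\beta}$ and
\[
v(t)=\eta\,\psi\,\xi\big((t-x)/w\big)^S
\]
for a small $\eta>0$. Then $\|v\|_\beta\lesssim\eta$, and $|v^{(s)}(x)|\ge\eta\psi_{s,\nu}(y;\eps)$ in the cases considered. Since $S\ge\beta$, we have $|v^{(j)}|\lesssim\eta^{j/\beta}v^{1-j/\beta}$. If $\nu=\beta$, also $|g_0^{(j)}|\lesssim c_1^{j/\beta}g_0^{1-j/\beta}$, so $g_0$ and $g_0+v$ lie in $\mH(\beta,R)$ for small $c_1$ and $\eta$.

Moreover $v\lesssim m$. Adding $v$ therefore changes the rate by a bounded factor at $x$, and everywhere if $g_0$ is constant. For $\nu=\beta$ and $\eps=\eps_n$ we have $w\le r_0$. The proof of Theorem \ref{thm.lower} thus applies once we show that $\|h(g_0+v)-h(g_0)\|_2^2/\eps^2\to0$ as $\eta\to0$, uniformly in $y$ and $\eps$.

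If $y\ge y_\nu$, the squared norm is
\[
\lesssim\eta^2\psi^2\int_{|t-x|\le w}g_0^{-2\gamma}\lesssim\eta^2\psi^2y^{-2\gamma}\ell=\eta^2\eps^2.
\]
Here we used that either $w=\ell$, or $\nu=2$ and $\ell=\sqrt y$, in which case $\int(y+c_1t^2)^{-2\gamma}dt\lesssim y^{1/2-2\gamma}$. If $y<y_\nu$, then $\psi=y_\nu$. Substituting $t-x=y_\nu^{1/\nu}z$ bounds the squared norm by a multiple of
\[
\eps^2\int\Big(\int_{c_1|z|^\nu}^{c_1|z|^\nu+C\eta}u^{-\gamma}du\Big)^2dz.
\]
The outer integral is over $[-1,1]$ if $\nu=\beta$ and over $\R$ if $\nu=2<\beta$. It is finite because $1/4<\gamma\le1$, and it tends to zero by dominated convergence. For constant $g_0$ and $\gamma<1$, the same argument works with $c_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.log}]
(i) Write $y=g(x)$ and $y_\beta=\eps_n^{2\beta}$. We know that $|\hat g(x)-y|\le C\psi_{0,\beta}(y;\eps_n)$. Take $C'=C+2$. If $y\le y_\beta$, the thresholded estimator vanishes and its error is $y=e_\beta(y)$. If $y>y_\beta$, then $\psi_{0,\beta}(y;\eps_n)=e_\beta(y)$. In that case the threshold is active only if $y\lesssim y_\beta$, and then $y\asymp e_\beta(y)$.

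(ii) Let $\delta=n^{-b}$ with $\beta_1<b<\beta_2$, let $r=C_1\delta^{1/\beta_1}$, and put
\[
g_0\equiv\delta,\qquad g_1=\delta\big(n^{-1}+(1-n^{-1})(1-\chi_r)^S\big).
\]
Then $g_0\in\mH(\beta_2,R)$. As in the previous proof, $g_1\in\mH(\beta_1,R)$ for large $C_1$. Since $n\|\log g_1-\log g_0\|_2^2\le2nr\log^2n\to0$, the total variation distance between the two laws tends to zero. For either of the two rates, the bound at $g_0$ is $o(\delta)$ and the bound at $g_1$ is $Cg_1(x)=C\delta/n$. So the event $\{T\ge\delta/2\}$ would have probability at least $2/3$ under $g_0$ and at most $1/3$ under $g_1$, a contradiction.
\end{proof}

\section{Technical results}\label{sec.tech}

Below, $I$ is a compact interval of length $\ell\le1$, and $|\cdot|_{\beta,I}$ is the H\"older seminorm on $I$.

\begin{lem}\label{lem.std}
(a) For $\beta\le b\le S$ and $j<b$,
\[
\ell^j\|w^{(j)}\|_I+\ell^\beta|w|_{\beta,I}\lesssim\|w\|_I+\ell^b|w|_{b,I}.
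\]

(b) If $r\le1$, $|u|_\beta\le L$ and $\|u\|_{I_r}\le Lr^\beta$, then $\|\chi_ru\|_\beta\lesssim L$.

(c) Let $w$ be continuous and within $\delta$ of a polynomial of degree less than $S$ on $I$. If $\|w\|_I\ge8\delta$, then $|w|\ge\|w\|_I/4$ on a subinterval of length $\ell/(4S^2)$.

(d) For $b\le\beta\le S$, we have $\|T_\sigma w\|_\beta\lesssim\sigma^{b-\beta}\|w\|_b$ and $\|T_\sigma w-w\|_\infty\le\sigma^{b\wedge1}\|w\|_b$.

(e) Let $y,y+u,y+u'\in D$. If $|u|\lesssim|u'|$, then $\rho(y,y+u)\lesssim\rho(y,y+u')$. If $y$ is bounded and $u$ is small, then $\rho(y,y+u)\gtrsim|u|^a$.
\end{lem}

\begin{proof}
For (a), rescale to $\ell=1$, subtract a Taylor polynomial and use the equivalence of norms on polynomials. Part (b) follows from (a) and Leibniz' rule. For (c), Markov's inequality $\|p'\|_I\le2S^2\|p\|_I/\ell$ shows that the polynomial keeps half its maximal modulus on such a subinterval.

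For (d), the second bound is immediate. For $j<b$ we have $(T_\sigma w)^{(j)}=(1-\sigma)^jT_\sigma(w^{(j)})$, so $\|T_\sigma w\|_b\le\|w\|_b$. Further derivatives can be put on $\zeta$, whose derivatives integrate to zero. This gives $\|(T_\sigma w)^{(j)}\|_\infty\lesssim\sigma^{b-j}\|w\|_b$ for $b\le j\le S$. Now treat increments longer and shorter than $\sigma$ separately.

For (e), iterate \eqref{D}. In the first claim, the larger interval is the convex hull of the three points. In the second, it is an interval of fixed length, whose $\rho$-length is bounded below by compactness.
\end{proof}

The next lemma gives an approximation whose error vanishes wherever a second function $u$ does.

\begin{lem}\label{lem.rel}
Let $u\in C^\beta(I)$ be non-zero with $\|u\|_I\ge2\ell^\beta|u|_{\beta,I}$.

(a) There are $t_1,\dots,t_k\in I$ such that
\[
|u(t)|\ge\frac{\|u\|_I}{2(k+1)}\prod_{i=1}^k\frac{|t-t_i|}\ell\qquad\text{for all }t\in I.
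\]

(b) For every $w\in C^\beta(I)$ there is a polynomial $p$ of degree at most $k$ with
\[
|w(t)-p(t)|\le2(k+1)\frac{\ell^\beta|w|_{\beta,I}}{\|u\|_I}\,|u(t)|\qquad\text{for all }t\in I.
\]
\end{lem}

\begin{proof}
(a) Let $G=|u|+\eta$ with $\eta>0$. Choose $t_0,\dots,t_k\in I$ maximizing
\[
\prod_{i<j}|t_i-t_j|\Big/\prod_iG(t_i).
\]
These points are distinct; let $l_0,\dots,l_k$ be their Lagrange basis. Replacing $t_j$ by $t$ cannot increase the ratio, so $G(t_j)|l_j(t)|\le G(t)$ for all $t\in I$.

In terms of divided differences, the interpolation error of $u$ is
\[
u(t)-\sum_ju(t_j)l_j(t)=\big(u[t_1,\dots,t_k,t]-u[t_1,\dots,t_k,t_0]\big)\prod_{i=1}^k(t-t_i).
\]
Both divided differences are values of $u^{(k)}/k!$, so the error is at most $\ell^\beta|u|_{\beta,I}\le\|u\|_I/2$. Evaluating at a maximum point of $|u|$ yields an index $j$ with
\[
\frac{G(t_j)\,\ell^k}{\prod_{i\ne j}|t_j-t_i|}\ge\frac{\|u\|_I}{2(k+1)}.
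\]
Together with $G(t)\ge G(t_j)|l_j(t)|$, this proves the claim for $G$ and the points $(t_i)_{i\ne j}$. Let $\eta\to0$ along a subsequence on which these points converge.

(b) Let $H$ be the Hermite interpolant of $w$ at $t_1,\dots,t_k$, of degree less than $k$. Then $w(t)-H(t)=w^{(k)}(\xi_t)\prod_i(t-t_i)/k!$ for some $\xi_t\in I$. Fix $\xi\in I$ and put $p=H+w^{(k)}(\xi)\prod_i(\cdot-t_i)/k!$. Then $|w(t)-p(t)|\le\ell^{\beta-k}|w|_{\beta,I}\prod_i|t-t_i|$, and (a) completes the proof.
\end{proof}

\begin{lem}\label{lem.pert}
(a) If $g'$ is $D$-valued, $\|g'-g\|_\beta\le L$ and $d(g,g')\le\eps$, then
\[
|(g'-g)^{(s)}(x)|\le(L+1)\omega_s(g,x;\eps),\qquad\omega_s(g',x;\eps)\le2(L+1)\omega_s(g,x;2\eps).
\]

(b) Fix $\eta>0$ and $Q\ge1$, and let $g\in\mG(\beta,R)$. Suppose that $h$ is finite, or that $h$ is a multiple of $\log$ and $\omega_s(g,x;Q\eps)\ge C_*\eps^{2(\beta-s)}$ for a large constant $C_*$. Then there is $v$ such that $g+v$ is $D$-valued and
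\[
\|v\|_\beta\le\eta,\qquad\|h(g+v)-h(g)\|_2\le\eps,\qquad|v^{(s)}(x)|\gtrsim\omega_s(g,x;Q\eps).
\]
If $\eps\le\eps_n$ and $n$ is large, $v$ can be chosen with support in $I_{r_0}$.
\end{lem}

\begin{proof}
(a) We have $(g'-g)/(L+1)\in V(g,\eps)$. If $w\in V(g',\eps)$, then $(g'+w-g)/(L+1)\in V(g,2\eps)$. Both claims follow.

(b) Choose $v\in V(g,Q\eps)$ with $|v^{(s)}(x)|\ge\omega_s(g,x;Q\eps)/2$.

{\it Finite links.} On bounded sets $\rho(y,y')\asymp|h(y)-h(y')|$. By \eqref{D}, the outer half of an interval carries a fixed fraction of its $h$-increment. Halving $v$ therefore shrinks $|h(g+v)-h(g)|$ by a fixed factor less than one, and a bounded number of halvings suffices.

{\it The logarithm.} Let $M$ be a large constant, and let $r<1$ be maximal with $\|v\|_{I_r}=Mr^\beta$. By Lemma \ref{lem.std}(a), $|v^{(s)}(x)|\lesssim Mr^{\beta-s}$, so $r/\eps^2$ is large when $C_*$ is. On $E=\{t\in I_r:|v|>g\}$ we have $v>0$ and $\rho(g,g+v)\gtrsim1$. Hence $|E|\lesssim Q^2\eps^2$, and we may assume that $|E|\le|I_r|/8$.

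By Lemma \ref{lem.rel}(a), $|v|\gtrsim Mr^\beta$ on half of $I_r$. Therefore $\|g\|_{I_r}\gtrsim Mr^\beta$, with a constant independent of $M$. For large $M$, Lemma \ref{lem.rel}(b) then gives polynomials with $|q-v|\le|v|/2$ and $|p-g|\le g/2$ on $I_r$. Put $E_\lambda=\{t\in I_r:|q|>\lambda p\}$, so that $E_3\subset E$.

The maximal dyadic subintervals $J$ of $I_r$ in which $E_3$ has density above $1/4$ cover $E_3$ up to a null set. Their total length is at most $4|E|$, and the density in each is at most $1/2$. Remez' inequality states that $|\{t\in J:|P|\le\delta\|P\|_J\}|\lesssim\delta^{1/S}|J|$ for non-zero polynomials $P$ of degree less than $S$. Applied to $q$, it gives $\|q\|_J\lesssim\|p\|_J$. Applied to $p$, it then gives $|E_\lambda\cap J|\lesssim\lambda^{-1/S}|J|$. So $|E_\lambda|\lesssim\lambda^{-1/S}|E|$ for $\lambda\ge3$.

Since $|v|/g\le3|q|/p$, it follows that $\int_E\log^2(1+\eta'v/g)=|E|\,o(1)$ uniformly as $\eta'\to0$. On $I_r\setminus E$ we have $|\log(1+\eta'v/g)|\lesssim\eta'\rho(g,g+v)$ for $\eta'\le1/2$. By Lemma \ref{lem.std}(b), $\eta'\chi_rv$ has the required properties for a small constant $\eta'$.

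{\it Support.} For any link, every $v\in V(g,\eps)$ with $\eps\lesssim\eps_n$ satisfies
\begin{align}
\|v\|_\infty\lesssim r_0^\beta.\label{eq.small}
\end{align}
Otherwise, Lemma \ref{lem.std}(c) and (e) would give $d(g,g+v)^2\gtrsim r_0^{2aS+1}\gg\eps_n^2$. By Lemma \ref{lem.std}(b), we may thus multiply the perturbation constructed above by $\chi_{r_0}$ and a small constant.
\end{proof}

The last lemma shows that boundedly many perturbations dominate those at all scales. This is why no logarithm appears in Theorem \ref{thm.point}.

\begin{lem}\label{lem.env}
The family $\mU_\delta$ in the proof of Theorem \ref{thm.point} has a subset $\mU^0$ of cardinality $\lesssim1$ such that, for all $u\in\mU_\delta$ and $t\in I_{r(u)}$,
\[
|u(t)|\lesssim\max\{|u_0(t)|:u_0\in\mU^0,\ t\in I_{r(u_0)}\}.
\]
\end{lem}

\begin{proof}
Assume that $\mU_\delta$ is non-empty, and let $u_*\in\mU_\delta$ have the largest radius $r_*$. Let $Z$ consist of $x$ and the points given by Lemma \ref{lem.rel}(a) for $u_*$ on $I_{r_*}$. For $t\in I_{r_*}$ we have $\dist(t,Z)\le r_*$, and hence
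\begin{align}
|u_*(t)|\gtrsim r_*^{\beta-k}\dist(t,Z)^k\ge\dist(t,Z)^\beta.\label{eq.star}
\end{align}

For each $z\in Z$, divide the $u\in\mU_\delta$ with $r(u)\ge|z-x|/2$ into at most three groups. The first contains those with $r(u)\ge2|z-x|$. There is one further group for each remaining dyadic value of $r(u)$. The Taylor polynomials at $z$ of the members of a group form a bounded set in dimension $k+1$. Choose among them a basis of their span whose determinant is at least half the supremum, and let $u_i$ be the corresponding members. By Cramer's rule and Taylor's theorem, every $u$ in the group satisfies
\[
|u(t)|\le2\sum_i|u_i(t)|+C|t-z|^\beta\qquad\text{for all }t.
\]
Let $\mU^0$ consist of $u_*$ and all the selected $u_i$.

Now let $u\in\mU_\delta$ and $t\in I_{r(u)}$, and let $z\in Z$ be nearest to $t$. Then $|z-x|\le2|t-x|\le2r(u)$, so $u$ belongs to one of the groups for $z$. Suppose that $t\notin I_{r(u_i)}$ for a selected member $u_i$ of this group. Then the group is the first one, and $|t-x|>r(u_i)\ge2|z-x|$. By \eqref{eq.growth}, $|u_i(t)|\lesssim|t-x|^\beta\lesssim|t-z|^\beta$. Finally, $|t-z|^\beta\lesssim|u_*(t)|$ by \eqref{eq.star}.
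\end{proof}

\end{document}
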